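# Low Stretch Spanning Trees, One Cut at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof that every weighted graph on $n$ vertices has a distribution over spanning trees with expected stretch $O(\log n\log\log n)$. This implies the main theorem of Abraham, Bartal and Neiman. The construction discounts one path, cuts the graph in two according to how much each vertex saves on its way to the root, and recurses. The analysis consists of one invariant and one integral.

## 1 Introduction

Throughout, $G=(V,E)$ is a connected graph with $n\ge 2$ vertices and positive edge lengths $\ell$, and $d_H$ denotes distance in a subgraph $H$. Write $\mathrm{stretch}(n)$ for the least $\alpha$ such that every such graph has a distribution $\mathcal T$ over its spanning trees with $\mathbb E_{T\sim\mathcal T}[d_T(u,v)]\le\alpha\, d_G(u,v)$ for all $(u,v)\in E$.

Alon, Karp, Peleg and West [4] introduced this quantity and placed it between $\Omega(\log n)$ and $\exp(O(\sqrt{\log n\log\log n}))$. Elkin, Emek, Spielman and Teng [6] lowered the upper bound to $O(\log^2 n\log\log n)$. Abraham, Bartal and Neiman [1] then proved
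$$\mathrm{stretch}(n)=O\big(\log n\cdot\log\log n\cdot(\log\log\log n)^3\big).$$
Two later results imply their theorem: the $O(\log n\log\log n)$ bound of Abraham and Neiman [3], and the optimal $O(\log n)$ bound in a recent preprint of Hajiaghayi [8]. Dorkofikis et al. [5] give a simple algorithm, but with stretch $O(\log^5 n)$. Our purpose is a short proof of the theorem of [1], in the following stronger form.

**Theorem 1.** *There is a distribution $\mathcal T$ over spanning trees of $G$ such that for all $u,v\in V$,*
$$\mathbb E_{T\sim\mathcal T}[d_T(u,v)]\le 576\,\ln(2n)\cdot\ln\log_2(2n)\cdot d_G(u,v).$$
*In particular, $\mathrm{stretch}(n)=O(\log n\log\log n)$.*

**Remark 1.** The contribution is the proof, whose only external ingredient is the minimax theorem for finite games. The bound matches [3] and is weaker than [8]. We do not claim the nearly linear running time of [3].

### 1.1 Techniques

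A recursive construction must keep the tree of each cluster shallow, and it must cut few edges. In [6, 1, 3] a cluster is divided into many pieces, each with a radius smaller by a constant factor, and both properties are tracked over a hierarchy of scales. We divide a cluster into two pieces, and neither radius has to decrease.

**Keeping the tree shallow.** Each cluster carries a *highway*, a shortest path from its root that the tree must contain. Travel on the highway is priced at half the rate of travel elsewhere. The invariant is that the tree distance from the root to each vertex is at most twice the price of reaching that vertex. To split a cluster, we discount a long path and cut off the vertices that save more than a threshold.

- If the highway is short, we discount a new path, which becomes the highway of the piece cut off.
- If the highway is long, we discount the highway itself, making it free. This is affordable because the invariant allows twice the length of the highway, while the tree uses it only once.

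In both cases the threshold can be chosen anywhere in an interval whose length is comparable to the radius.

**Cutting few edges.** This freedom is all that Seymour's region growing argument [10] needs. Some threshold gives a cut whose cost is $O(\log\log n)$ times the entropy of the split, and these entropies telescope.

**Relation to earlier proofs.** Highways come from [1]. Halving their price comes from [3]. When we discount a new path, the piece cut off is essentially a petal of [3], and our other case plays the role of their special first petal. The data carried by our recursion is the same as in [8]: a protected shortest path, with halved prices that are reset in every cluster. That paper also uses an entropy budget, but it never cuts the protected path. Lemma 5 is a form of Seymour's lemma; see also [7], and [2] for charging either side of a petal cut.

What we add is the two-way split of Figure 2, which preserves the invariant in a single step (Lemma 4). This removes the need for:

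- the queues and local growth rates of [1], and its separate treatment of weighted graphs;
- the full petal decomposition of [3], with its radius reduction and its tracking of halved edges across levels;
- the local scales, inherited thresholds and multi-part charging scheme that [8] uses for its stronger bound.

### 1.2 Applications

Consequences of the existence theorem in [1] follow equally from Theorem 1. For example, given demands $a_{uv}\ge0$, linearity of expectation gives a spanning tree with
$$\sum a_{uv}d_T(u,v)\le O(\log n\log\log n)\sum a_{uv}d_G(u,v).$$
This tree is within that factor of optimal for Hu's communication spanning tree problem [9]. Further applications are discussed in [6, 1].

### 1.3 Structure of the Paper

Section 2 gives the construction and proves the invariant for every choice of thresholds. Section 3 chooses the thresholds and proves Theorem 1.

## 2 Discounted Highways

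For $X\subseteq V$, let $G[X]$ be the induced subgraph and $E(X)$ its edge set. Paths are simple and may consist of one vertex. The length of a path $P$ is $\ell(P)$, and $P[a,b]$ is its subpath from $a$ to $b$. The word *shortest* always refers to $\ell$.

**Definition 1** (cluster). *A* cluster *is a pair $(X,P)$, where $G[X]$ is connected and $P$ is a shortest path in $G[X]$. We call $P$ the* highway *and its first vertex $r$ the* root. *The* price *of $e\in E(X)$ is*
$$c(e)=\begin{cases}\ell(e)& e\in P,\\ 2\ell(e)& e\notin P,\end{cases}$$
*and $\varphi(v)$ is the price of a cheapest path from $r$ to $v$ in $G[X]$.*

**The algorithm.** The tree is produced by calling `build-tree` (Figure 1) on $V$, with any single vertex as the highway. Each call uses `split` (Figure 2) to cut its cluster in two. Lengths never change, and each cluster computes its prices from its own highway.

> $T=$ `build-tree`$(X,P)$:
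>
> 1. If $|X|=1$, return the one-vertex tree.
> 2. Obtain $(A,P_A)$, $(B,P_B)$ and an edge $(y,x)$ from `split`$(X,P)$.
> 3. Let $T_A=$ `build-tree`$(A,P_A)$ and $T_B=$ `build-tree`$(B,P_B)$.
> 4. Return $T_A\cup T_B\cup\{(y,x)\}$.

Figure 1: the `build-tree` algorithm

> `split`$(X,P)$:
>
> 1. *Choose a path.* Take a cheapest path from $r$ to a vertex maximizing $\varphi$, and let $P'$ be the part of it from its last vertex on $P$ onward. Let $Q$ be the longer of $P$ and $P'$ (either one in a tie), and let $L=\ell(Q)$.
> 2. *Discount it.* Let $c'=c-\ell$ on the edges of $Q$, and $c'=c$ elsewhere. Let $\psi(v)$ be the $c'$-distance from $r$ to $v$ in $G[X]$. The *saving* of $v$ is $f(v)=\varphi(v)-\psi(v)\ge0$.
> 3. *Cut.* Choose $\theta\in[2L/3,L)$. Let $A=\{v\in X: f(v)\le\theta\}$ and $B=X\setminus A$.
> 4. Let $P_A$ be the part of $P$ in $A$, let $P_B$ be the part of $Q$ in $B$, and let $(y,x)$ be the edge of $Q$ with $y\in A$ and $x\in B$.

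Figure 2: the `split` algorithm

### 2.1 Bounding the distance from the root

The next three claims show that `split` is well defined and returns two clusters. Lemma 4 then establishes the invariant.

**Claim 1.** *Let $R$ be a minimum-weight path under nonnegative edge weights. If weights are lowered only on $R$ and remain nonnegative, then $R$ and all its subpaths are still minimum-weight paths.*

*Proof.* No path between the endpoints of $R$ loses more weight than $R$ does, and a subpath of a minimum-weight path has minimum weight. $\square$

**Claim 2.** *If $|X|\ge2$, then in `split`$(X,P)$:*

*(a) $L>0$, and $\varphi(v)\le3L$ for all $v\in X$.*

*(b) $Q$ is a shortest path in $G[X]$, and for $q\in Q$ the saving $f(q)$ is the length of $Q$ up to $q$.*

*(c) If $Q=P'$, then $f=0$ on $P$.*

*(d) $|f(u)-f(v)|\le4\ell(u,v)$ for every $(u,v)\in E(X)$.*

*Proof.* Claim 1, applied to the weights $2\ell$, shows that $P$ is a cheapest path. So if $s$ is the first vertex of $P'$, then $P[r,s]$ followed by $P'$ is a cheapest path to a vertex maximizing $\varphi$. Its price is positive and at most $\ell(P)+2\ell(P')\le3L$. This proves (a).

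The path $P$ is shortest by definition. So is $P'$, because any path $W$ in $G[X]$ with the same endpoints has $2\ell(W)\ge c(W)\ge c(P')=2\ell(P')$. In either case $Q$ is a final segment of a cheapest path from $r$. By Claim 1 that path is also cheapest under $c'$, so $f(q)$ is the discount collected along it up to $q$. This proves (b).

If $Q=P'$, then $c'\ge\ell$ on every edge. Hence $\psi(p)\ge\ell(P[r,p])=\varphi(p)$ for $p\in P$, which gives (c).

Finally, each of $\varphi$ and $\psi$ changes by at most $2\ell(e)$ across an edge $e$, which gives (d). $\square$

By (b), the saving increases from $0$ to $L$ along $Q$. Thus $A$ and $B$ are nonempty, the edge $(y,x)$ is unique, and $P_B$ is the final segment of $Q$ starting at $x$. If $Q=P$, then $P_A=P[r,y]$. If $Q=P'$, then $P_A=P$ by (c).

**Claim 3.** *The pairs $(A,P_A)$ and $(B,P_B)$ are clusters, with roots $r$ and $x$. Let $\varphi_A$ and $\varphi_B$ be their functions from Definition 1. Then $\varphi_A=\varphi$ on $A$, and for every $v\in B$ there is $q\in P_B$ with*
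$$\varphi_B(v)\le\ell(Q[x,q])+\psi(v)-\psi(q).\tag{1}$$

*Proof.* Both highways are shortest paths in $G[X]$, hence also in $G[A]$ and $G[B]$ respectively. It remains to connect each vertex to its root, within its own side, at the stated price.

Let $v\in A$. Along a $c$-cheapest path from $r$ to $v$, each edge $e$ increases $\varphi$ by exactly $c(e)$ and $\psi$ by at most $c(e)$. So $f$ never decreases, and the whole path lies in $A$. Prices in $(A,P_A)$ agree with $c$, so $\varphi_A(v)=\varphi(v)$.

Let $v\in B$. Since $f(v)>0$, a $c'$-cheapest path from $r$ to $v$ meets $Q$. Let $q$ be its last vertex on $Q$, and let $S$ be its part from $q$ to $v$. Each edge $e$ of $S$ increases $\psi$ by exactly $c(e)$ and $\varphi$ by at most $c(e)$. So $f$ never increases along $S$, and $S$ lies in $B$. In particular $q\in P_B$.

The path $S$ has no edge of $P$, because either $P=Q$ or $P$ lies in $A$. Therefore $\psi(v)-\psi(q)=2\ell(S)$. Following $Q[x,q]$ and then $S$ gives (1). $\square$

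**Lemma 4.** *For every cluster $(X,P)$ and every choice of thresholds, `build-tree` returns a spanning tree $T$ of $G[X]$ that contains $P$ and satisfies*
$$d_T(r,v)\le2\varphi(v)\qquad\text{for all }v\in X.$$

*Proof.* We use induction on $|X|$, the case $|X|=1$ being trivial. By Claim 3 the induction hypothesis applies to $T_A$ and $T_B$. So $T$ is a spanning tree. It contains $P_A$, $(y,x)$ and $P_B$, and hence it contains $P$. For $v\in A$ we have $d_T(r,v)\le2\varphi_A(v)=2\varphi(v)$. Now let $v\in B$, and take $q$ as in (1).

**Case 1: $Q=P'$.** Here $c'=\ell$ on $Q$, and $Q$ ends a $c'$-cheapest path from $r$. So $\psi(q)=\psi(y)+\ell(y,x)+\ell(Q[x,q])$. Substituting in (1) and using $f(y)\le\theta<f(v)$,
$$\ell(y,x)+\varphi_B(v)\le\psi(v)-\psi(y)\le\varphi(v)-\varphi(y).$$
Consequently
$$d_T(r,v)\le2\varphi(y)+\ell(y,x)+2\varphi_B(v)\le2\varphi(v).$$

**Case 2: $Q=P$.** Here $d_T(r,x)=L-\ell(P_B)$, and (1) gives $\varphi_B(v)\le\ell(P_B)+\psi(v)$. Also $\ell(P_B)=L-f(x)\le L/3$ and $f(v)\ge2L/3$. Consequently
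$$d_T(r,v)\le L+\ell(P_B)+2\psi(v)\le\tfrac43L+2\psi(v)\le2f(v)+2\psi(v)=2\varphi(v).\qquad\square$$

## 3 Low Cost Threshold Partitions

Fix edge masses $m(e)\ge0$ with $\sum_{e\in E}m(e)=n$. We will choose the thresholds so that the $m$-weighted stretch is small. For nonempty $X\subseteq V$ put
$$\mu(X)=|X|+\sum_{e\in E(X)}m(e),\qquad \Phi(X)=\mu(X)\ln\mu(X).$$
Then $1\le\mu(X)\le2n$. Let $\lambda=\ln\log_2(2n)$, and let $E(A,B)$ be the set of edges between $A$ and $B$. The threshold is supplied by the following lemma.

**Lemma 5.** *In every call to `split` there is a threshold $\theta\in[2L/3,L)$ for which*
$$L\sum_{e\in E(A,B)}\frac{m(e)}{\ell(e)}\le24\lambda\,\big(\Phi(X)-\Phi(A)-\Phi(B)\big).$$

We first deduce the theorem.

*Proof of Theorem 1.* Run `build-tree` with the thresholds of Lemma 5, and let $T$ be the result. Every edge $e=(u,v)$ belongs to $E(A,B)$ in exactly one call. The tree built by that call is a subtree of $T$, so Lemma 4 and Claim 2(a) give
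$$d_T(u,v)\le2\varphi(u)+2\varphi(v)\le12L.$$
Multiply the inequality of Lemma 5 by $12$ and sum over all calls. The right side telescopes, and $\Phi$ vanishes on single vertices. Hence
$$\sum_{e=(u,v)\in E}\frac{m(e)}{n}\cdot\frac{d_T(u,v)}{\ell(e)}\le\frac{288\lambda\,\Phi(V)}{n}=576\lambda\ln(2n)=:\alpha .$$

As in [4], consider the finite zero-sum game in which one player picks a spanning tree $T$, the other picks an edge $e=(u,v)$, and the first pays $d_T(u,v)/\ell(e)$. Since $m/n$ was an arbitrary distribution on $E$, every mixed strategy of the edge player has a response that pays at most $\alpha$. By the minimax theorem, there is one distribution $\mathcal T$ with $\mathbb E_{T\sim\mathcal T}[d_T(u,v)]\le\alpha\,\ell(u,v)$ for every edge. For an arbitrary pair $u,v$, sum this bound along a shortest path in $G$ and use the triangle inequality in $T$. $\square$

*Proof of Lemma 5.* We lay out the mass $M=\mu(X)\ge2$ on the real line. For each $v\in X$, put a unit mass at $f(v)$. For each $e=(u,v)\in E(X)$, spread $m(e)$ uniformly between $f(u)$ and $f(v)$, using a point mass if they are equal. Let $F(\theta)$ be the mass of $(-\infty,\theta]$. For every $\theta\in[2L/3,L)$, the corresponding sets $A$ and $B$ satisfy
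$$F(\theta)\ge\mu(A)\ge1,\qquad M-F(\theta)\ge\mu(B)\ge1.\tag{2}$$
The function $F$ is nondecreasing, and it is linear between consecutive values of $f$. There, by Claim 2(d),
$$F'(\theta)=\sum_{e=(u,v)\in E(A,B)}\frac{m(e)}{|f(u)-f(v)|}\ge\frac14\sum_{e\in E(A,B)}\frac{m(e)}{\ell(e)}.\tag{3}$$

For $0<a<M$ define
$$h(a)=M\ln M-a\ln a-(M-a)\ln(M-a).$$
This function is symmetric about $M/2$, and $h(a)\ge a\ln(M/a)$. Substitute $a=F(\theta)$ on each linear piece. By (2) and monotonicity, the images of the pieces lie in $[1,M-1]$ and overlap at most in endpoints. Therefore
$$\int_{2L/3}^{L}\frac{F'(\theta)}{h(F(\theta))}\,d\theta\le\int_1^{M-1}\frac{da}{h(a)}\le2\int_1^{M/2}\frac{da}{a\ln(M/a)}=2\ln\log_2M\le2\lambda.$$
The range of $\theta$ has length $L/3$. So some $\theta$ in it, not a value of $f$, satisfies
$$L\,F'(\theta)\le6\lambda\,h(F(\theta))\le6\lambda\,\big(\Phi(X)-\Phi(A)-\Phi(B)\big).$$
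The last step uses (2) and the fact that $a\ln a$ is increasing for $a\ge1$. Combining this with (3) proves the lemma. $\square$
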